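# The diffusive limit of Carleman's gas for every positive exponent: very fast diffusion, Ricci flow and Hele-Shaw evaporation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diffusive limit of the generalized Carleman model on $\mathbb R^n$ for every dimension, every collision exponent $\alpha>0$ and initial data of finite mass, globally in time. This includes the range $n=1$, $4/3\le\alpha<2$ left open by Salvarani and Toscani. For quadratic collisions in the plane, the limit equation $\rho_t=\Delta\log\rho$ has infinitely many solutions, and we prove that the gas selects the complete Ricci flow. For quadratic collisions in dimension $n\ge3$, the gas evaporates on the time scale $1/|\log\varepsilon|$ according to a Hele-Shaw flow.

## 1. Introduction

Let $N=2n$ and let $v_1,\dots,v_N$ be the vectors $\pm e_1,\dots,\pm e_n$, with $v_{k+n}=-v_k$. The generalized Carleman model in diffusive scaling is

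$$\partial_tu_i+\frac1\varepsilon v_i\cdot\nabla u_i=\frac1{N\varepsilon^2}\sum_{j=1}^N(u_i+u_j)^\alpha(u_j-u_i),\qquad u_i(0)=g_i\ge0. \tag{1}$$

Write $\rho^\varepsilon=\sum_i u_i^\varepsilon$, $\rho_0=\sum_i g_i$ and $M=\int\rho_0$. Formally, $\rho^\varepsilon$ converges to a solution of

$$\partial_t\rho=n^{\alpha-1}\operatorname{div}(\rho^{-\alpha}\nabla\rho),\qquad\rho(0)=\rho_0. \tag{2}$$

The difficulty is the vacuum. For integrable data, (2) may lose mass at infinity, have infinitely many solutions, or have none [4, 14, 16]. The gas, on the other hand, has a unique evolution and conserves mass.

### Previous results

* **One dimension.** After Kurtz [9] and McKean [10], Lions and Toscani [11] treated $\alpha<1$. Salvarani and Vázquez [13] treated $|\alpha|\le1$ with $L^1$ data, and observed that the solution may disappear in the limit for larger exponents. Salvarani and Toscani [12] reached $1<\alpha<4/3$ under additional integrability assumptions, and left $4/3\le\alpha<2$ open. For bounded intervals see [7].
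* **Higher dimensions.** Choi and Lee [3] studied (1) for $n\ge2$ and $|\alpha|\le1$. They cover integrable data when $\alpha<2/n$. When $2/n\le\alpha\le1$, they need $g_i\ge c|x|^{-2/\alpha}$ at infinity up to an $L^1$ error, which excludes all data of finite mass. Their time interval depends on $c$. For $\alpha=1$ they obtain a subsequential limit and do not determine which solution it is.
* **A related model.** Evans, Morris and Yoldaş [5] treat all $\alpha$ for a BGK analogue of (1), on the torus and away from vacuum. They list the whole-space problem as open and single out the case $n=2$, $\alpha=1$.

### New results

Throughout, $\alpha>0$. We assume $g_i\in L^1_{\rm loc}$ if $\alpha\le1$, and $g_i\in L^\infty_{\rm loc}$ if $\alpha>1$. These assumptions serve to make (1) well posed.

We first define the limit. For bounded integrable $\rho_0\ge0$, the bounded solutions of (2) with data $\rho_0+\delta$ decrease as $\delta\downarrow0$. Call their limit $\mathcal S_t\rho_0$. For general $\rho_0$, set $\mathcal S_t\rho_0=\sup_k\mathcal S_t\rho_0^k$, where the $\rho_0^k$ are bounded, integrable and increase to $\rho_0$.

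**Theorem A.** *Suppose that $M<\infty$, or that $\alpha<1$, or that $\alpha=1$ and $n\le2$. Then for every $i$, as $\varepsilon\to0$,*

$$u_i^\varepsilon(t)\to\frac1{2n}\mathcal S_t\rho_0\quad\text{in }L^1_{\rm loc}(\mathbb R^n),\ \text{locally uniformly in }t\in(0,\infty).$$

*For $M<\infty$ there are four regimes.*

| | Range | Limit |
|---|---|---|
| I | $\alpha<2/n$ | Solves (2) and has mass $M$; convergence holds in $L^1(\mathbb R^n)$ |
| II | $2/n\le\alpha<1$ | Solves (2) for all time, through any extinction time |
| III | $n=2$, $\alpha=1$ | Has mass $(M-4\pi t)_+$ and solves (2) until it vanishes |
| IV | $n=1,\alpha\ge2$; $\ n=2,\alpha>1$; $\ n\ge3,\alpha\ge1$ | Vanishes for all $t>0$ |

No lower bound, moment or entropy condition is imposed, and no subsequence is needed. For finite mass, the new ranges are $n=1$, $4/3\le\alpha<2$, and $n\ge2$, $\alpha\ge2/n$. We claim no novelty for $n=1$, $\alpha\ge2$.

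For $n=2$, $\alpha=1$, equation (2) is the Ricci flow of the metric $\rho\,|dx|^2$. Its solutions can lose area at any rate $\ge4\pi$ [4, 16]. Exactly one is complete for positive times [6, 17].

**Theorem B.** *Let $n=2$, $\alpha=1$ and $g_i\in L^1_{\rm loc}$. For $0<t<M/4\pi$, the limit in Theorem A is the unique complete conformal Ricci flow with initial area measure $\rho_0\,dx$. If $M<\infty$, the missing mass lies at distance of order $1/\varepsilon$: for every $t>0$,*

$$\lim_{R\to\infty}\limsup_{\varepsilon\to0}\Big|\int_{1/R<\varepsilon|x|<R}\rho^\varepsilon(t)\,dx-\min(M,4\pi t)\Big|=0.$$

For Carleman's exponent $\alpha=1$ we also describe how the extinction in regime IV takes place. Let $\Gamma$ be the fundamental solution of $-\Delta$.

**Theorem C.** *Let $n\ge3$, $\alpha=1$, and let the $g_i$ be bounded with compact support. For each $\tau>0$ there is a unique $\sigma_\tau$ such that*

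$$0\le\sigma_\tau\le\rho_0,\qquad P_\tau:=\Gamma*(\rho_0-\sigma_\tau)\le\tau,\qquad P_\tau=\tau\ \text{ a.e. on }\{\sigma_\tau>0\}. \tag{3}$$

*Moreover,*

$$\rho^\varepsilon\big(\tau/|\log\varepsilon|\big)\to\sigma_\tau=\rho_0\mathbf 1_{\{P_\tau=\tau\}}\quad\text{in }L^1_{\rm loc},$$

*and $\sigma_\tau=0$ if and only if $\tau\ge\max(\Gamma*\rho_0)$.*

Problem (3) is the obstacle formulation of a contracting Hele-Shaw bubble. For example, if $n=3$ and $\rho_0=\mathbf 1_{B_1}$, the gas keeps density one on a ball of radius $\sqrt{1-2\tau}$.

We do not treat infinite mass outside the cases in Theorem A, nor the BGK model of [5].

### Method

We use convex entropies that vanish near the vacuum. They give local compactness without lower barriers, and a kinetic version of the Herrero–Pierre estimate [8] that needs no comparison principle. For finite mass, every limit lies below $\mathcal S_t\rho_0$, so the main task is to bound the loss of mass.

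The constant $4\pi$ comes from the H-theorem. In the plane, carrying mass $m$ to distance $1/\varepsilon$ in time $t$ dissipates, to leading order, at least $m^2|\log\varepsilon|/(2\pi t)$. Spreading that mass over an area $\varepsilon^{-2}$ releases at most $2m|\log\varepsilon|$ of entropy. Hence $m\le4\pi t$, provided that no mass stops at intermediate scales. Lemma 8 rules this out.

## 2. Preliminaries

Write $\langle f\rangle=N^{-1}\sum_i f_i$ and $\langle\!\langle f\rangle\!\rangle=N^{-2}\sum_{i,j}f_{ij}$. Constants never depend on $\varepsilon$. The letter $K$ denotes a compact subset of $[0,\infty)\times\mathbb R^n$.

### The kinetic equation

We use two standard facts; see [3, §§2–3] and [11, 13].

First, the collision term is locally Lipschitz on $[0,\infty)^N$ and leaves each cube $[0,L]^N$ invariant. Bounded data therefore give a unique global solution, bounded by $\max_j\|g_j\|_\infty$ and Lipschitz along almost every characteristic. The propagation speed is $1/\varepsilon$, so locally bounded data are also allowed.

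Second, if $\alpha\le1$, any two solutions satisfy

$$\sum_i\int_{B_R}(u_i-\tilde u_i)_+(t)\le\sum_i\int_{B_{R+t/\varepsilon}}(g_i-\tilde g_i)_+. \tag{4}$$

This defines solutions for $L^1_{\rm loc}$ data by continuity.

Put $g_i^k=\min(g_i,k)\mathbf 1_{B_k}$. If $k(\varepsilon)\to\infty$ fast enough, replacing $g$ by $g^{k(\varepsilon)}$ changes the solution by at most $\varepsilon$ in $L^\infty(0,1/\varepsilon;L^1(B_{1/\varepsilon}))$. We make this replacement. Each $u=u^\varepsilon$ is then bounded and compactly supported in $x$, with data at most $g$.

For $\eta\in C^1$, the chain rule gives

$$\partial_t\langle\eta(u)\rangle+\operatorname{div}q_\eta=-D_\eta, \tag{5}$$

where

$$q_\eta=\frac{\langle v\,\eta(u)\rangle}\varepsilon,\qquad D_\eta=\frac1{2\varepsilon^2}\big\langle\!\big\langle(u_i+u_j)^\alpha(u_i-u_j)(\eta'(u_i)-\eta'(u_j))\big\rangle\!\big\rangle.$$

Since $\langle v\rangle=0$,

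$$|q_\eta|\le G_\eta:=\varepsilon^{-1}\max_{i,j}|\eta(u_i)-\eta(u_j)|.$$

### The limit equation

Set $w_0=\rho_0/N$ and $\bar w(t)=\mathcal S_t\rho_0/N$. In this normalization (2) reads $w_t=\Delta\Phi(w)$, where

$$\Phi(s)=\frac{2^{-\alpha}s^{1-\alpha}}{n(1-\alpha)}\quad(\alpha\ne1),\qquad\Phi(s)=\frac{\log s}{2n}\quad(\alpha=1).$$

The problems with data $w_0+\delta$ are uniformly parabolic. They preserve order and contract $L^1$ distances [15]. Hence $\mathcal S_t$ is well defined and is an order-preserving contraction on nonnegative $L^1$ functions, with $\mathcal S_t0=0$.

Scaling gives $\mathcal S_t(c\rho_0)=c\,\mathcal S_{c^{-\alpha}t}\rho_0$. As in Bénilan–Crandall [1], it follows that $\bar w\in C((0,\infty);L^1)$ if $M<\infty$, and that in all cases

$$\bar w(\tau)\ge(\tau/t)^{1/\alpha}\,\bar w(t)\qquad(0<\tau<t). \tag{6}$$

The following facts are classical [4, 14, 16]. We include a proof in the form we need.

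**Lemma 1.** (a) *Let $w_0$ be bounded and integrable. If $\alpha\ge1$, assume $\bar w(t)\not\equiv0$. Then $h=\int_0^t\Phi(\bar w)\,d\tau$ is locally bounded and*

$$\bar w(t)-w_0=\Delta\int_0^t\Phi(\bar w)\,d\tau. \tag{7}$$

(b) *Let $M<\infty$. In regime III, $\int\mathcal S_t\rho_0\le(M-4\pi t)_+$. In regime IV, $\mathcal S_t\rho_0=0$ for $t>0$.*

*Proof.* (a) Let $z^\delta$ be the solution with data $w_0+\delta$. The functions $h_\delta=\int_0^t\Phi(z^\delta)$ decrease to $h$ and are bounded above. Their Laplacians $z^\delta(t)-\delta-w_0$ are uniformly bounded. This suffices if $\alpha<1$.

If $\alpha\ge1$, then (6) shows that $h>-\infty$ wherever $\bar w(t)>0$. Harnack's inequality then bounds $h_\delta$ locally uniformly, and (7) follows.

(b) By contraction we may assume that $w_0$ is bounded. Suppose $\bar w(t)\not\equiv0$, and put $\mu=\int(w_0-\bar w(t))$. By (7), the mean of $h$ over $\{|x|=r\}$ is, as $r\to\infty$,

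$$-\Big(\frac\mu2+o(1)\Big)r\ \ (n=1),\qquad-\Big(\frac\mu{2\pi}+o(1)\Big)\log r\ \ (n=2),\qquad O(1)\ \ (n\ge3). \tag{8}$$

On the other hand, $\bar w$ is integrable on $(0,t)\times\mathbb R^n$ and $\Phi$ is concave. By Jensen's inequality, the mean of $h$ over $\{r<|x|<2r\}$ is at most $t\,\Phi(o(r^{-n}))$. In regime IV this contradicts (8). In regime III it gives $\mu\ge\pi t$, which is the claim because $N=4$. ∎

## 3. The local entropy estimate

Let $\kappa=\alpha^2$ if $\alpha<1$ and $\kappa=1/2$ if $\alpha\ge1$. Put $\gamma=\alpha-\kappa>0$. For $\lambda>0$ define

$$\theta_\lambda(s)=\begin{cases}1-(\lambda/s)^\gamma,&s>\lambda,\\0,&s\le\lambda,\end{cases}\qquad\eta_\lambda(s)=\int_0^s\theta_\lambda.$$

The function $\eta_\lambda$ is convex and at most $(s-\lambda)_+$. For $s\ge2\lambda$ we have $\theta_\lambda(s)\ge c$ and $\eta_\lambda(s)\ge cs$, with $c>0$ independent of $\lambda$. Also $\eta_\lambda(s)\uparrow s$ as $\lambda\downarrow0$, for $s\ge0$. Abbreviate $E_\lambda=\langle\eta_\lambda(u)\rangle$, $D_\lambda=D_{\eta_\lambda}$ and $G_\lambda=G_{\eta_\lambda}$.

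Since $(s\theta_\lambda^2)'\le(1+2\gamma)\theta_\lambda$, we have $s\theta_\lambda^2\le C\eta_\lambda$. Hence, for $s>\lambda$,

$$\theta_\lambda^2/\theta_\lambda'=\gamma^{-1}\lambda^{-\gamma}s^\alpha s^{1-\kappa}\theta_\lambda^2\le C\lambda^{-\gamma}s^\alpha\eta_\lambda^{1-\kappa}.$$

Apply $(\int\theta_\lambda)^2\le\int\theta_\lambda'\cdot\int\theta_\lambda^2/\theta_\lambda'$ on $(b,a)\cap(\lambda,\infty)$. For $a\ge0$ and every real $b\le a$, this gives

$$|\eta_\lambda(a)-\eta_\lambda(b)|^2\le C\lambda^{-\gamma}\eta_\lambda(a)^{1-\kappa}a^\alpha(a-b)(\theta_\lambda(a)-\theta_\lambda(b)). \tag{9}$$

In particular,

$$G_\lambda^2\le C\lambda^{-\gamma}E_\lambda^{1-\kappa}D_\lambda. \tag{10}$$

**Lemma 2.** *Fix $T>0$ and a ball $B$.*

(a) *The functions $u_i^\varepsilon(t)$, $t\le T$, are bounded in $L^1(B)$ and equi-integrable there.*

(b) *For every $\lambda>0$ and every interval $I\subset[0,T]$,*

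$$\int_0^T\!\!\int_BD_\lambda\le C(1+\lambda^{-\gamma}),\qquad\int_I\!\int_BG_\lambda\le C|I|^{1/2}\lambda^{-\gamma/2}(1+\lambda^{-\gamma})^{1/2}.$$

(c) *For all $R,t>0$, with $C=C(n,\alpha)$,*

$$\int_{R<|x|<2R}\rho^\varepsilon(t)\le C\int_{R/2<|x|<4R}\rho_0+Ct^{1/\alpha}R^{n-2/\alpha}.$$

*Proof.* Let $0\le\zeta\in C_c^\infty(\mathbb R^n)$, $\phi=\zeta^{2/\kappa}$ and $Y(t)=\int E_\lambda\phi$. Then $|\nabla\phi|^2/\phi=C\phi^{1-\kappa}|\nabla\zeta|^2$. By (5), (10), and the inequalities of Young and Hölder,

$$Y'+\frac12\int D_\lambda\phi\le C\lambda^{-\gamma}\|\nabla\zeta\|_{2/\kappa}^2\,Y^{1-\kappa}. \tag{11}$$

Therefore

$$Y(t)^\kappa\le Y(0)^\kappa+Ct\lambda^{-\gamma}\|\nabla\zeta\|^2_{2/\kappa}. \tag{12}$$

The right side tends to zero as $\lambda\to\infty$, uniformly in $\varepsilon$ and $t\le T$. This proves (a).

By (a), $Y\le\int\langle u\rangle\phi\le C$ for all $\lambda$. Integrating (11) gives the first bound in (b). The second follows from (10) and Cauchy–Schwarz.

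For (c), take a cutoff $\zeta$ adapted to the two annuli, and take $\lambda=(t/R^2)^{1/\alpha}$. The last term in (12) is then at most $C(\lambda R^n)^\kappa$. Conclude using $\langle u\rangle\le CE_\lambda+2\lambda$. ∎

From (5) and (b), for fixed $\lambda$, $0\le\phi\in C_c^\infty$ and $0\le t_1<t_2\le T$,

$$\int E_\lambda(t_2)\phi\le\int E_\lambda(t_1)\phi+C(t_2-t_1)^{1/2}. \tag{13}$$

## 4. Compactness and Fick's law

Let $\mathcal B$ be the class of smooth $\beta$ with $\beta(0)=0$ and $\beta'\in C_c^\infty(0,\infty)$. Write $\Phi_\beta(s)=\int_0^s\beta'\Phi'$.

Take $\beta\in\mathcal B$ with $\operatorname{supp}\beta'\subset[3\lambda,L]$. For $a,b\ge0$ put $d=(a+b)^\alpha(a-b)(\theta_\lambda(a)-\theta_\lambda(b))$. We claim that

$$|\beta(a)-\beta(b)|^2+\Big|\beta'(a)\Big(\frac{a+b}{2a}\Big)^\alpha(b-a)-\big(\beta(b)-\beta(a)\big)\Big|\le C_\beta\,d. \tag{14}$$

There are three cases.

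* If $a,b\in[2\lambda,2L]$, then $d\ge c(a-b)^2$ and Taylor's formula applies.
* If both are at most $3\lambda$, or both are at least $L$, the left side vanishes.
* Otherwise the interval between $a$ and $b$ contains $[2\lambda,3\lambda]$ or $[L,2L]$. Then $d\ge c\,(1+(a+b)^\alpha|a-b|)$, which suffices.

Let $\Psi=n\Phi_\beta$, so that $\Psi'=(2s)^{-\alpha}\beta'$. By (1) and (14),

$$(\varepsilon\partial_t+v_i\cdot\nabla)\Psi(u_i)=\frac{\langle\beta(u)\rangle-\beta(u_i)}\varepsilon+O(\varepsilon D_\lambda). \tag{15}$$

By (14) and $|\beta''|\le C\theta_\lambda'$, we also have $G_\beta^2+|D_\beta|\le CD_\lambda$. Thus the right side of (15) is bounded in $L^1(K)$. Every $\Psi\in\mathcal B$ arises from some $\beta\in\mathcal B$ in this way.

**Lemma 3.** *Every sequence $\varepsilon\to0$ has a subsequence along which all the $u_i^\varepsilon$ converge in $L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$ to one function $w$.*

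*Proof.* Fix $\Psi\in\mathcal B$ and let $f=\langle\Psi(u)\rangle$. Then $\|f-\Psi(u_i)\|_{L^1(K)}\le C\varepsilon$.

For $0<h\le1$, both $(t,x)$ and $(t,x+2he_k)$ are joined to $(t+\varepsilon h,x+he_k)$ by characteristics. Integrating (15) along them gives

$$\|f(\cdot,\cdot+2he_k)-f\|_{L^1(K)}\le C(h+\varepsilon).$$

So $f$ is within $C(h+\varepsilon)$ of its spatial mollification at scale $h$. For fixed $h$, that mollification is bounded in $W^{1,1}$ on bounded space-time cylinders, by (5). Hence $f$ has a subsequence converging in $L^1_{\rm loc}$.

Choose $\Psi_m\in\mathcal B$ with $0\le\Psi_m'\le1$ and $\Psi_m'=1$ on $[1/m,m]$. Then $0\le s-\Psi_m(s)\le1/m+s\mathbf 1_{s>m}$. A diagonal argument and Lemma 2(a) finish the proof. ∎

From now on $w$ denotes any such limit. By Lemma 2(a), it belongs to $L^\infty(0,T;L^1(B))$ for all $T$ and $B$. Our goal is to show $w=\bar w$.

**Lemma 4.** *Let $\beta$ be smooth, zero near $0$, with $\beta'$ bounded. For $\phi\in C_c^\infty([0,\infty)\times\mathbb R^n)$,*

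$$\iint q_\beta\cdot\nabla\phi\to\iint\Phi_\beta(w)\Delta\phi.$$

*If $\alpha<1$, this also holds for $\beta(s)=s$. In that case $w$ satisfies (7) for almost every $t$.*

*Proof.* For $\beta\in\mathcal B$, multiply (15) by $v_i\cdot\nabla\phi$, average and integrate by parts. Since $\langle v\otimes v\rangle=I/n$, the claim follows from Lemma 3.

A general $\beta$ differs from an element of $\mathcal B$ by a function $\chi$ with $|\chi'|\le C\mathbf 1_{s>m}$. Then $G_\chi\le CG_{m/2}$ and $|\Phi_\chi(s)|\le Cm^{-\alpha}s$. By Lemma 2(b), both errors tend to zero as $m\to\infty$, uniformly in $\varepsilon$.

For $\alpha<1$ it remains to handle a function $\chi$ with $0\le\chi'\le\mathbf 1_{(0,\delta)}$. Here $0\le\Phi_\chi\le C\delta^{1-\alpha}$. Let $\xi_\lambda'=\mathbf 1_{(2\lambda,4\lambda)}$. Then

$$|\xi_\lambda(a)-\xi_\lambda(b)|\le\min\big(|a-b|,\ C\lambda|\theta_\lambda(a)-\theta_\lambda(b)|\big),$$

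and the left side vanishes unless $a+b\ge2\lambda$. So $G_{\xi_\lambda}^2\le C\lambda^{1-\alpha}D_\lambda$. For $\lambda\le1$, Lemma 2(b) gives

$$\iint_KG_{\xi_\lambda}^2\le C\lambda^{1-\alpha-\gamma}=C\lambda^{(1-\alpha)^2}.$$

Summing over $\lambda=2^{-k}\delta$, $k\ge2$, gives $\|G_\chi\|_{L^2(K)}\le C\delta^{(1-\alpha)^2/2}$, which tends to zero with $\delta$. Finally, pass to the limit in (5) with $\eta(s)=s$. ∎

## 5. Finite mass: regimes I, II and IV

**Proposition 5.** *If $M<\infty$, then $w\le\bar w$.*

*Proof.* Fix $0<\delta<L$. Approximate $(s-\delta)_+$ and $(s-L)_+$ from below by nonnegative smooth convex functions $\eta^1,\eta^2$ such that $\beta=\eta^1-\eta^2\in\mathcal B$. We have $\beta(s)\le s$ and $-D_\beta\le D_{\eta^2}$. Integrating (5) gives

$$\iint D_{\eta^2}\le\omega(L):=\int\langle(g-L)_+\rangle.$$

Test (5) for $\beta$ against $\phi$ with $0\le\phi\le1$. Let $\varepsilon\to0$ using Lemma 4, and then remove the smoothing. For $W=\min(\max(w,\delta),L)$ we obtain

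$$-\iint\big[(W-\delta)\phi_t+(\Phi(W)-\Phi(\delta))\Delta\phi\big]\le\int w_0\phi(0)+\omega(L).$$

Let $z$ solve $z_t=\Delta\Phi(z)$ with data $z_0+\delta$, where $0\le z_0\in C_c^\infty$. Put $V=W-z$, which is bounded in $L^1\cap L^\infty$ uniformly in time. We can write $\Phi(W)-\Phi(z)=aV$, with $a$ between two positive constants. Thus

$$-\iint V(\phi_t+a\Delta\phi)\le\|w_0-z_0\|_1+\omega(L). \tag{16}$$

We now use the classical duality argument. Let $a_m$ be mollifications of $a$. Take $F\in C_c^\infty((0,T)\times\mathbb R^n)$ with $0\le F\le1/T$, and solve

$$\phi_t+a_m\Delta\phi=-F,\qquad\phi(T)=0.$$

Then $0\le\phi\le1$, and $\phi$ decays rapidly in $x$ together with its derivatives. Extended by zero for $t>T$, it is admissible in (16). Multiplying the equation by $\Delta\phi$ shows that $\|\Delta\phi\|_2\le C\|F\|_2$, uniformly in $m$. Since $(a-a_m)V\to0$ in $L^2((0,T)\times\mathbb R^n)$, the right side of (16) bounds $\iint VF$. Therefore

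$$\frac1T\int_0^T\!\!\int(W-z)_+\le\|w_0-z_0\|_1+\omega(L).$$

Let $\delta\to0$ and $L\to\infty$, using Fatou's lemma. Then let $z_0\to w_0$ in $L^1$. ∎

The next argument is due to Herrero and Pierre [8].

**Lemma 6.** *Let $\alpha<1$. Suppose $w^1\ge w^2\ge0$ belong to $L^\infty(0,T;L^1_{\rm loc})$ and satisfy (7) for almost every $t$, with the same data. Then $w^1=w^2$.*

*Proof.* Let $V=w^1-w^2$, so that $0\le\Phi(w^1)-\Phi(w^2)\le CV^{1-\alpha}$. Take $\phi=\zeta(x/R)^{2/\alpha}$ with $\zeta$ a cutoff equal to one on $B_1$. Then $|\Delta\phi|\le CR^{-2}\phi^{1-\alpha}$. By Hölder's inequality, $Y=\operatorname{ess\,sup}_{t<T}\int V\phi$ satisfies $Y\le CR^{n\alpha-2}Y^{1-\alpha}$. Hence $R^{-n}Y\le CR^{-2/\alpha}$.

The function $h=\int_0^t(\Phi(w^1)-\Phi(w^2))$ is nonnegative, and it is subharmonic because $\Delta h=V(t)$. Its mean over $B_R$ is at most $C(R^{-n}Y)^{1-\alpha}$, which tends to zero. So $h=0$ and $V=0$. ∎

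We can now identify $w$ in three regimes.

**Regime I.** Since $\alpha<2/n$, Lemma 2(c) can be summed over dyadic annuli:

$$\int_{|x|>R}\rho^\varepsilon(t)\le C\int_{|x|>R/2}\rho_0+Ct^{1/\alpha}R^{n-2/\alpha}.$$

Equation (1) conserves mass, so $N\int w(t)=M$ for almost every $t$. Since $w\le\bar w$ and $N\int\bar w(t)\le M$, we get $w=\bar w$. This argument does not use (4), so it covers $n=1$, $1<\alpha<2$.

**Regime II.** By monotone convergence, $\bar w$ satisfies (7). So does $w$, by Lemma 4. Proposition 5 and Lemma 6 give $w=\bar w$.

**Regime IV.** Here $0\le w\le\bar w=0$ by Lemma 1(b).

## 6. Finite mass: the critical plane

In this section $\alpha=1$, and the data are bounded and supported in $B_{R_0}$, with $R_0\ge1$. Put

$$\Lambda=\log(1/\varepsilon),\qquad J=\varepsilon^{-1}\sum_iv_iu_i,\qquad G=\varepsilon^{-1}\max_{i,j}|u_i-u_j|.$$

Then $\partial_t\rho^\varepsilon+\operatorname{div}J=0$. With $\mathcal T_i=\partial_t+\varepsilon^{-1}v_i\cdot\nabla$, equation (1) becomes

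$$\mathcal T_iu_i=\varepsilon^{-2}(\langle u^2\rangle-u_i^2).$$

**Lemma 7 (H-theorem with sharp constant).** *In any dimension, for $R,t>0$,*

$$\int_0^t\!\!\int\max(|J|^2,G^2)\le C_{R,t}+n\Lambda\int_{|x|>R}\rho^\varepsilon(t).$$

*Proof.* Use (5) with $\eta=s\log s$. To justify this, approximate by $(s+\delta)\log(s+\delta)-\delta\log\delta$ and apply Fatou's lemma. With $H=\int\sum_i u_i\log u_i$, we get $N\iint D_\eta\le H(0)-H(t)$.

The logarithmic mean is at most the arithmetic mean, so $(a^2-b^2)\log(a/b)\ge2(a-b)^2$. Hence

$$ND_\eta\ge\frac2{\varepsilon^2}\sum_i(u_i-\langle u\rangle)^2.$$

This dominates both $G^2$ and $|J|^2=\varepsilon^{-2}\sum_{k\le n}(u_k-u_{k+n})^2$.

To bound $-H(t)$, use $-s\log s\le\psi-s\log\psi$ on the ball $B_{R_0+t/\varepsilon}$, which contains the support. Take $\psi=1$ on $B_R$ and $\psi=\varepsilon^n$ outside $B_R$. ∎

**Lemma 8 (no mass at intermediate scales).** *Let $n=2$. There is an absolute constant $A_0$ such that, for $A\ge A_0$ and $t\le T$,*

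$$\int_{R_0e^A<|x|<e^{-A}/\varepsilon}\rho^\varepsilon(t)\le\frac{C_T}A.$$

*Proof.* **Step 1: a change of unknown.** Let $r=|x|$, $p_i=v_i\cdot x$ and

$$y_i=r^2u_i-\varepsilon p_i.$$

This is a kinetic version of the conformal change from the plane to the cylinder. We have $\mathcal T_ir^2=2p_i/\varepsilon$, $\mathcal T_ip_i=1/\varepsilon$, $\langle p\rangle=0$ and $\langle p^2\rangle=r^2/2$. Substitution gives

$$r^2\mathcal T_iy_i=\frac{\langle y^2\rangle-y_i^2}{\varepsilon^2}+\frac2\varepsilon\langle py\rangle+p_i^2-\frac{r^2}2.$$

Take $\eta=\eta_\lambda$ and $\theta=\theta_\lambda$; here $\kappa=\gamma=1/2$. Define

$$E=\langle\eta(y)\rangle,\qquad q=\varepsilon^{-1}\langle v\,\eta(y)\rangle,$$

$$b_{ij}=(y_i-y_j)(\theta(y_i)-\theta(y_j)),\qquad D=\frac{\langle\!\langle(y_i+y_j)b_{ij}\rangle\!\rangle}{2\varepsilon^2}.$$

Since $\mathcal T_ir^{-2}=-2p_i/(\varepsilon r^4)$ and $\langle p\rangle=0$,

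$$\begin{aligned}r^4\Big(\partial_t\frac E{r^2}+\operatorname{div}\frac q{r^2}\Big)={}&-D-\frac2\varepsilon\big\langle\!\big\langle p_i\,[\eta(y_i)-\eta(y_j)-\theta(y_j)(y_i-y_j)]\big\rangle\!\big\rangle\\&+\big\langle\theta(y)(p^2-r^2/2)\big\rangle.\end{aligned}\tag{17}$$

**Step 2: absorbing the errors.** Work in the region $\varepsilon r\le\lambda/32$, where $y_i\ge-\lambda/32$. If $b_{ij}\ne0$, then $\max(y_i,y_j)>\lambda$, and so

$$y_i+y_j\ge\tfrac12\max(y_i,y_j)\ge\lambda/2.$$

It follows that $\langle\!\langle b\rangle\!\rangle\le4\varepsilon^2D/\lambda$. By (9), it also follows that $|q|^2\le C\lambda^{-1/2}E^{1/2}D$.

By convexity, the square bracket in (17) lies between $0$ and $b_{ij}$. The term containing it is therefore at most $8\varepsilon rD/\lambda\le D/4$.

The quantity $p^2-r^2/2$ has mean zero, and $\theta$ is $\lambda^{-1}$-Lipschitz. So the last term in (17) is at most

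$$r^2\max_{i,j}|\theta(y_i)-\theta(y_j)|\le Cr^2\varepsilon\lambda^{-1}D^{1/2}\le D/4+Cr^4\varepsilon^2\lambda^{-2}.$$

We have shown that

$$\partial_t\frac E{r^2}+\operatorname{div}\frac q{r^2}+\frac D{2r^4}\le\frac{C\varepsilon^2}{\lambda^2}. \tag{18}$$

**Step 3: one logarithmic annulus.** Let $I=[\log R_0,\Lambda]$, and suppose $[s_0-3\ell,s_0+3\ell]\subset I$. Take

$$\lambda=\ell^{-2},\qquad\phi=\zeta\big((\log r-s_0)/\ell\big)^4,$$

where $\zeta$ is a cutoff equal to one on $[-1,1]$ and supported in $[-2,2]$. On the support of $\phi$ we have $\varepsilon r\le e^{-\ell}\le\lambda/32$, provided $\ell$ exceeds an absolute constant $\ell_0$.

Let $Y=\int E\phi\,r^{-2}dx$. The data vanish on the support of $\phi$, so $y_i(0)\le\lambda$ there and $Y(0)=0$. Moreover,

$$\frac{|q||\nabla\phi|}{r^2}\le\frac{D\phi}{2r^4}+C\lambda^{-1/2}\ell^{-2}\frac{(E\phi)^{1/2}}{r^2}.$$

The support of $\phi$ has measure at most $8\pi\ell$ with respect to $r^{-2}dx$. So (18) and Cauchy–Schwarz give

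$$Y'\le C\ell^{-1/2}Y^{1/2}+C\ell^4e^{-2\ell}\le Y+C/\ell.$$

Thus $Y\le C_T/\ell$. Since $r^2\langle u\rangle=\langle y\rangle\le CE+2\lambda$, we obtain

$$\int_{|\log r-s_0|\le\ell}\rho^\varepsilon(t)\le CY+C\lambda\ell\le C_T/\ell.$$

**Step 4: summation.** Take $A_0=4\ell_0$. Use all lengths $\ell=2^{-k}|I|/6$, $k\ge0$, with $4\ell\ge A$. For each, place $s_0$ at distance $3\ell$ from either endpoint of $I$. The intervals $[s_0-\ell,s_0+\ell]$ cover $[\log R_0+A,\Lambda-A]$, and $\sum1/\ell\le C/A$. ∎

**Regime III.** Fix $t>0$ and $A\ge A_0$. Put

$$R=R_0e^A,\qquad m_\varepsilon=\int_{|x|>R}\rho^\varepsilon(t),\qquad L=\Lambda-2A-\log R_0.$$

For small $\varepsilon$, let $\varphi=\min(\log_+(r/R),L)$. This function vanishes on the support of the data and equals $L$ for $r\ge e^{-A}/\varepsilon$. Also $\int|\nabla\varphi|^2=2\pi L$. By Lemma 8, the continuity equation and Lemma 7,

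$$L\Big(m_\varepsilon-\frac{C_t}A\Big)\le\int\rho^\varepsilon(t)\varphi=\int_0^t\!\!\int J\cdot\nabla\varphi\le(2\pi Lt)^{1/2}(C_{R,t}+2\Lambda m_\varepsilon)^{1/2}.$$

Divide by $L$ and note that $L/\Lambda\to1$. Then $m(A)=\limsup_{\varepsilon\to0}m_\varepsilon$ satisfies

$$m(A)-C_t/A\le\sqrt{4\pi t\,m(A)}.$$

Hence $\lim_{A\to\infty}m(A)\le4\pi t$. By conservation of mass, $N\int w(t)\ge(M-4\pi t)_+$ for almost every $t$. Proposition 5 and Lemma 1(b) now force

$$w=\bar w,\qquad\int\mathcal S_t\rho_0=(M-4\pi t)_+.$$

The mass formula holds for every $t>0$ by continuity.

Now let $g$ be any integrable data, and let $\bar w^k$ be the limit for the data $g^k$. By (4), $w\ge\bar w^k$ for all $k$. Hence $w\ge\bar w$, and Proposition 5 gives equality. The mass formula passes to the limit in $k$.

In regimes I and III, equation (7) also passes from $\bar w^k$ to $\bar w$ by monotone convergence, as long as the mass is positive.

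## 7. Completion of Theorems A and B

### Infinite mass

Let $M=\infty$ and $\alpha\le1$. As above, (4) and the finite-mass result give $w\ge\bar w=\sup_k\bar w^k$.

If $\alpha<1$, both $w$ and $\bar w$ satisfy (7), so they are equal by Lemma 6.

Now let $\alpha=1$ and $n\le2$. Fix $T$, and choose $k$ so that $\underline w=\bar w^k$ has positive mass at time $T$. By Lemma 1(a) and the inequalities $\underline w\le\bar w\le w$, the logarithms of these three functions are locally integrable on $[0,T]\times\mathbb R^n$. By monotone convergence, $\bar w$ satisfies (7) for every $t\le T$.

Apply (5) and Lemma 4 to smooth convex approximations of $(s-\delta)_+$. Letting $\delta\to0$ gives $w(t)-w_0\le\Delta\int_0^t\Phi(w)$ in distributions, for almost every $t$. So $V=w-\bar w\ge0$ satisfies

$$V(t)\le\frac1{2n}\Delta\int_0^t\log(1+V/\bar w). \tag{19}$$

Put $s=|x|$ and $\omega=1$ if $n=1$. Put $s=\log|x|$ and $\omega=|x|^2$ if $n=2$. Let $d\nu=dx/\omega$ and $X=\omega\underline w$. Then

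$$0\le\log(1+V/\bar w)\le\log(1+\omega V)+\log(1+1/X)\le(\omega V)^{1/2}+X-\log X.$$

Apply (8) to $\underline w$ at time $T$. We know that $\mu=0$ if $n=1$, and $\mu=\pi T$ if $n=2$. In both cases the spherical mean of $\int_0^T\log X\,dt$ is $o(s)$. On $\mathcal A=\{\ell<s<2\ell\}$ we therefore have

$$\int_0^T\!\!\int_{\mathcal A}(X-\log X)\,d\nu\,dt=o(\ell^2),\qquad\nu(\mathcal A)\le C\ell.$$

Test (19) with $\phi=\zeta(s/\ell)^4$, where $\zeta$ is a cutoff equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. We have $|\Delta\phi|\le C\ell^{-2}\omega^{-1}\phi^{1/2}\mathbf 1_{\mathcal A}$. The finite quantity $Y=\operatorname{ess\,sup}_{t<T}\int V\phi$ thus satisfies

$$Y\le C_T\,\ell^{-3/2}Y^{1/2}+o(1).$$

Letting $\ell\to\infty$ gives $V=0$.

In all cases of Theorem A, every subsequential limit is $\bar w$. So the whole family converges in $L^1_{\rm loc}$ of space-time.

### Uniformity in time

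We have $\bar w\in C((0,\infty);L^1_{\rm loc})$. For infinite mass, this follows from the weak continuity given by (7) and the monotonicity (6).

Let $t_\varepsilon\to t>0$. For $0\le\phi\in C_c^\infty$, the functions $\int E_\lambda\phi$ converge in $L^1_{\rm loc}(dt)$ to the continuous function $\int\eta_\lambda(\bar w)\phi$. Average (13) over short intervals before and after $t_\varepsilon$. This gives

$$\int E_\lambda(t_\varepsilon)\phi\to\int\eta_\lambda(\bar w(t))\phi.$$

By Lemma 2(a), $E_\lambda(t_\varepsilon)\rightharpoonup\eta_\lambda(\bar w(t))$ weakly in $L^1_{\rm loc}$. In particular, $\eta_\lambda(u_i(t_\varepsilon))\to0$ in $L^1$ on bounded subsets of $\{\bar w(t)\le\lambda\}$. Since $\lambda$ is arbitrary, $(u_i(t_\varepsilon)-\bar w(t))_+\to0$ locally in measure, and hence in $L^1_{\rm loc}$.

Also,

$$\liminf_{\varepsilon\to0}\int\langle u(t_\varepsilon)\rangle\phi\ge\sup_\lambda\int\eta_\lambda(\bar w(t))\phi=\int\bar w(t)\phi.$$

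So the negative parts tend to zero too. In regime I the limit carries the full mass, so convergence holds in $L^1(\mathbb R^n)$. Theorem A is proved. ∎

### Proof of Theorem B

We use the following result of Topping and Yin [17, Theorems 1.1 and 1.2]. There is a unique smooth complete conformal Ricci flow $\mathcal R_t\rho_0$ on $\mathbb R^2$, for $0<t<M/4\pi$, that attains $\rho_0\,dx$ weakly. If $M<\infty$, its area is $M-4\pi t$. It dominates every smooth conformal Ricci flow with smaller or equal initial measure.

Suppose first that $\rho_0$ is bounded and integrable, and let $0<t<t'<M/4\pi$. By (6), $\bar w(\tau)\le(t'/t)\bar w(t)$ for $t\le\tau\le t'$. Since $\int_0^{t'}\log\bar w$ is locally bounded and $\bar w$ is bounded, $\bar w$ is locally bounded below by positive constants. By parabolic regularity, $\mathcal S_t\rho_0$ is a smooth Ricci flow. It attains its data by (7). Hence $\mathcal S_t\rho_0\le\mathcal R_t\rho_0$, and the two are equal because their areas agree.

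For general data,

$$\mathcal R_t\rho_0^k\le\mathcal S_t\rho_0=\sup_j\mathcal R_t\rho_0^j\le\mathcal R_t\rho_0.$$

These bounds show that $\mathcal S_t\rho_0$ is smooth and complete, and that it attains $\rho_0\,dx$. Uniqueness identifies it with $\mathcal R_t\rho_0$.

For bounded compactly supported data, the location of the missing mass follows from Theorem A, Lemma 8 and finite propagation speed. It extends to $L^1$ data by (4). ∎

## 8. Proof of Theorem C

We keep the notation $\Lambda$, $J$, $G$ of Section 6.

**Uniqueness.** If $(\sigma,P)$ and $(\tilde\sigma,\tilde P)$ satisfy (3), then

$$\int|\nabla(P-\tilde P)|^2=\int(\tilde\sigma-\sigma)(P-\tilde P)=\int\tilde\sigma(P-\tau)+\int\sigma(\tilde P-\tau)\le0.$$

So it suffices to prove compactness and to show that every limit satisfies (3).

**Compactness.** Lemma 7 gives $\int_0^1\!\int G^2\le C\Lambda$. Hence, for $0\le\tau_1<\tau_2\le\Lambda$,

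$$\int_{\tau_1/\Lambda}^{\tau_2/\Lambda}\|G(t)\|_2\,dt\le C(\tau_2-\tau_1)^{1/2}. \tag{20}$$

Since $|J|\le CG$, the maps $\tau\mapsto\rho^\varepsilon(\tau/\Lambda)$ are equicontinuous in $H^{-1}$. By (4) and translation invariance, their values lie in a compact subset of $L^1_{\rm loc}$. Along a subsequence, therefore, $\rho^\varepsilon(\tau/\Lambda)\to\sigma_\tau$ in $L^1_{\rm loc}$ for every $\tau\ge0$, with $\sigma_0=\rho_0$.

Use $\eta_\lambda(\langle u\rangle)\le E_\lambda\le\langle u\rangle$ in (13). Letting $\varepsilon\to0$ and then $\lambda\to0$ gives

$$0\le\sigma_{\tau_2}\le\sigma_{\tau_1}\le\rho_0\qquad(\tau_1<\tau_2). \tag{21}$$

**Fick's law down to density $\varepsilon\sqrt\Lambda$.** Now set

$$\lambda=\varepsilon\sqrt\Lambda,\qquad\Psi(s)=\log(1+s/\lambda),\qquad\eta(s)=\int_0^s\frac{s'}{s'+\lambda}\,ds'.$$

By (5), $\iint D_\eta\le M$. For $a,b\ge0$,

$$\Big|\frac{b^2-a^2}{a+\lambda}-2(b-a)\Big|=\frac{|b-a|\,|b-a-2\lambda|}{a+\lambda}.$$

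If $|b-a|\le\lambda$, this is at most $3|b-a|$. Otherwise $b+\lambda\le2(a+b)$, and it is at most

$$\frac{3(b-a)^2}{a+\lambda}\le\frac6\lambda(a+b)(b-a)(\eta'(b)-\eta'(a)).$$

Consequently,

$$(\varepsilon\partial_t+v_i\cdot\nabla)\Psi(u_i)=\frac2\varepsilon(\langle u\rangle-u_i)+O\big(\Lambda^{-1/2}D_\eta+\min(\Lambda^{1/2},G)\big). \tag{22}$$

Let $f\in C_c^\infty$ and $\varphi=\Gamma*f$. Because $n\ge3$, the function $\varphi$ vanishes at infinity, and $\nabla\varphi$ and $\nabla^2\varphi$ belong to $L^2\cap L^\infty$. Multiply (22) by $n\,v_i\cdot\nabla\varphi$, average, and integrate by parts over $(0,\tau/\Lambda)\times\mathbb R^n$. There are four error terms.

* The terms at the two end times are bounded by $C\varepsilon\sup_t\|\langle\Psi(u)\rangle\|_1\le CM\varepsilon/\lambda$, which tends to zero.
* Replacing $\Psi(u_i)$ by $\Psi(\langle u\rangle)$ in the term containing $\nabla^2\varphi$ costs $O(\Lambda^{-1/2})$. This follows from (20) and $|\Psi(u_i)-\Psi(\langle u\rangle)|\le\Lambda^{-1/2}G$.
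* The term containing $D_\eta$ is $O(\Lambda^{-1/2})$.
* The function $\int_0^{\tau/\Lambda}\min(\Lambda^{1/2},G)\,dt$ is bounded in $L^2$ by (20), and is at most $\tau\Lambda^{-1/2}$ pointwise. It tends weakly to zero in $L^2$, so its integral against $|\nabla\varphi|$ tends to zero.

What remains is

$$\int_0^{\tau/\Lambda}\!\!\int\Psi(\langle u\rangle)f=-\int_0^{\tau/\Lambda}\!\!\int J\cdot\nabla\varphi+o(1)=\int\big(\rho_0-\rho^\varepsilon(\tau/\Lambda)\big)\varphi+o(1).$$

The right side tends to $\int P_\tau f$, because the masses are bounded and $\varphi$ vanishes at infinity. Thus, in distributions,

$$\int_0^\tau p^\varepsilon(\tau')\,d\tau'\to P_\tau,\qquad\text{where }p^\varepsilon(\tau')=\frac1\Lambda\log\Big(1+\frac{\rho^\varepsilon(\tau'/\Lambda)}{N\varepsilon\sqrt\Lambda}\Big).$$

**Identification.** Since $\rho^\varepsilon$ is uniformly bounded, $0\le p^\varepsilon\le1+o(1)$. So the last convergence is weak-$*$ in $L^\infty$, and $P_\tau\le\tau$.

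For $\tau'<\tau$, (21) shows that $\sigma_{\tau'}>0$ on $\{\sigma_\tau>0\}$. Hence $p^\varepsilon(\tau')\to1$ in measure on that set. By dominated convergence, $P_\tau=\tau$ almost everywhere there. This proves (3).

Since $P_\tau\in W^{2,2}_{\rm loc}$, we have $\Delta P_\tau=0$ almost everywhere on $\{P_\tau=\tau\}$. So $\sigma_\tau=\rho_0$ on that set. Finally, by uniqueness, $\sigma_\tau=0$ exactly when $\Gamma*\rho_0\le\tau$. ∎

## References

The model originates in [2].

1. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
2. T. Carleman, *Problèmes mathématiques dans la théorie cinétique des gaz*, Almqvist & Wiksell, 1957.
3. B. Choi, K.-A. Lee, *Multi-D fast diffusion equation via diffusive scaling of generalized Carleman kinetic equation*, arXiv:1510.08997.
4. P. Daskalopoulos, M. del Pino, *On a singular diffusion equation*, Comm. Anal. Geom. 3 (1995).
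5. J. Evans, D. Morris, H. Yoldaş, *On a class of nonlinear BGK-type kinetic equations with density dependent collision rates*, arXiv:2503.14225.
6. G. Giesen, P. M. Topping, *Existence of Ricci flows of incomplete surfaces*, Comm. Partial Differential Equations 36 (2011).
7. F. Golse, F. Salvarani, *The nonlinear diffusion limit for generalized Carleman models: the initial-boundary value problem*, Nonlinearity 20 (2007).
8. M. A. Herrero, M. Pierre, *The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$*, Trans. Amer. Math. Soc. 291 (1985).
9. T. G. Kurtz, *Convergence of sequences of semigroups of nonlinear operators with an application to gas kinetics*, Trans. Amer. Math. Soc. 186 (1973).
10. H. P. McKean, *The central limit theorem for Carleman's equation*, Israel J. Math. 21 (1975).
11. P.-L. Lions, G. Toscani, *Diffusive limit for finite velocity Boltzmann kinetic models*, Rev. Mat. Iberoam. 13 (1997).
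12. F. Salvarani, G. Toscani, *The diffusive limit of Carleman-type models in the range of very fast diffusion equations*, J. Evol. Equ. 9 (2009).
13. F. Salvarani, J. L. Vázquez, *The diffusive limit for Carleman-type kinetic models*, Nonlinearity 18 (2005).
14. J. L. Vázquez, *Nonexistence of solutions for nonlinear heat equations of fast-diffusion type*, J. Math. Pures Appl. 71 (1992).
15. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford Univ. Press, 2007.
16. J. L. Vázquez, J. R. Esteban, A. Rodríguez, *The fast diffusion equation with logarithmic nonlinearity and the evolution of conformal metrics in the plane*, Adv. Differential Equations 1 (1996).
17. P. M. Topping, H. Yin, *Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces*, arXiv:2306.08398.
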